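# Local resolvent and eigenvectors at the localisation transition of the Rosenzweig–Porter model: exact distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distributions of the local resolvent and of the eigenvectors of the unitary generalised Rosenzweig–Porter model at its localisation transition, $\gamma=2$. We start from the exact joint density of a resolvent column, valid for every matrix size, every $\gamma$ and every broadening $\eta$. Facoetti, Vivo and Biroli found a deterministic level width in the non-ergodic phase. At the transition, with $\eta$ of the order of the level spacing, this width is random, and we compute its law. At $\eta=0$ we obtain the joint law of all the intensities of a critical eigenvector. It is the law of the excursion lengths of a Brownian bridge with prescribed local time, reweighted by an explicit symmetric function that does not depend on the coupling.

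---

The study of many-body localisation [1] has drawn attention to quantum states that spread over many configurations and still fill a vanishing fraction of Hilbert space. The generalised Rosenzweig–Porter (GRP) model [2,3] has a whole phase of such states. Facoetti, Vivo and Biroli [4] showed that this phase can be detected in the distribution of the local resolvent, and related that distribution to the support of the eigenvectors.

The interior of the phase is now well understood. The eigenvectors have a Lorentzian profile with Gaussian fluctuations [5–7], and this picture has been made rigorous [8,9]. Cipolloni, Erdős and Henheik [10] proved local laws for very general versions of the model on scales above the level spacing. Fyodorov, Shcherbina and Shcherbina [11] obtained the participation sums and the extreme intensities throughout the non-ergodic phase. Less is known at the localisation transition, where neither the resolvent nor the eigenvectors are self-averaging. Two-point functions have been computed [12,13], and there are expansions in the coupling [14]. To our knowledge, the full distributions have not been found.

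In this work we derive them. We first replace the self-averaging approximation of Ref. [4] by an exact formula (Result 1). We then take its limit at the transition (Result 2), and deduce the laws of the local resolvent (Result 3) and of an entire eigenvector (Result 4).

## The GRP random matrix model

The Hamiltonian is the $N\times N$ matrix

$$H=A+\sqrt t\,V,\qquad t=\mu^2N^{-\gamma}. \tag{1}$$

Sites are labelled $0,\dots,n$, with $n=N-1$. The matrix $A$ is diagonal, and its entries $a_j$ are independent with density $p$. We assume that $p$ is Hölder continuous on $\mathbb R$, and hence bounded. The matrix $V$ belongs to the Gaussian unitary ensemble (GUE), with $\mathbb E|V_{jk}|^2=1$. Eigenvectors are ergodic for $\gamma<1$, occupy about $N^{2-\gamma}$ sites for $1<\gamma<2$, and are localised for $\gamma>2$.

Let $G(z)=(z-H)^{-1}$ with $z=\lambda-i\eta$. For $1<\gamma<2$ and $\eta\gg1/N$, the result of Ref. [4] reads

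$$G_{00}(z)^{-1}\simeq\lambda-a_0-i(\eta+\eta_c),\qquad \eta_c=\pi p(\lambda)Nt. \tag{2}$$

At $\gamma=2$ the scale $\eta_c$ meets the level spacing, and the argument behind (2) fails on that scale.

## Resolvent columns and eigenvectors

We measure energies in units of $\sigma=\sqrt{t/2}$. Put $\varepsilon=\eta/\sigma$, $U=\sqrt2\,V$, and $d_j=(a_j-\lambda)/\sigma$ for $j\ge1$. Let $K$ be the matrix $(H-\lambda)/\sigma$ with site $0$ removed, and let $u=(U_{j0})_{j\ge1}$. Define

$$\chi=-(K+i\varepsilon)^{-1}u,\quad r=-U_{00}+\operatorname{Re}u^\dagger(K+i\varepsilon)^{-1}u,\quad \phi=\frac{(1,\chi)}{\sqrt{1+|\chi|^2}}. \tag{3}$$

The unit vector $\phi$ is proportional to the column $G|0\rangle$. We call $x_j=|\phi_j|^2$ its intensities and write $T=\sum_{j\ge1}x_j=1-x_0$. These quantities do not involve $a_0$, and they are almost surely defined at $\eta=0$ too. The Schur complement formula gives the exact version of (2),

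$$G_{00}(z)^{-1}=\lambda-a_0+\sigma r-i\eta/x_0 . \tag{4}$$

At $\eta=0$ the same variables describe the eigenpairs $(\lambda_\alpha,\psi^{(\alpha)})$ of $H$. For any bounded symmetric function $F$ of the intensities,

$$\frac1N\,\mathbb E\sum_\alpha\delta(\lambda-\lambda_\alpha)\,F\big(|\psi^{(\alpha)}|^2\big)=\mathbb E\big[p(\lambda+\sigma r)F(x)\big]. \tag{5}$$

This is the usual spectral averaging argument [15]. Since the sites are exchangeable, the factor $1/N$ can be replaced by $|\psi_0^{(\alpha)}|^2$ inside the sum. Next, $\lambda$ is an eigenvalue precisely when $a_0=\lambda+\sigma r(\lambda)$, and the eigenvector is then $\phi$. The function $\lambda+\sigma r(\lambda)$ maps each of the $N$ intervals delimited by its poles onto $\mathbb R$, with derivative $1/x_0$. Changing variables from $a_0$ to $\lambda$ gives (5).

We need two a priori bounds at $\gamma=2$. Apply (5) with $F=1$ to the minor. It shows that the eigenvalues $\kappa_k$ of $K$ have mean density at most $n\sigma\|p\|_\infty=O(1)$. In the eigenbasis of $K$ we have $|\chi|^2\le\sum_k|u_k|^2/\kappa_k^2$, where the $u_k$ are Gaussian and independent of $K$. Hence $\mathbb E\min(|\chi|^2,L)\le C\sqrt L$. Moreover, $|r|\le|U_{00}|+|u||\chi|$, and $\sigma|u|$ is of order $N^{-1/2}$. Therefore

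$$\mathbb P(|\chi|^2\ge L)\le C/\sqrt L,\qquad \sigma r\to0\ \text{ in probability}. \tag{6}$$

## Exact statistics of a resolvent column

In this section $N$, $t$, $\eta\ge0$ and $a_1,\dots,a_n$ are arbitrary and fixed. At $\eta=0$ the calculation reduces, through (5), to the Kac–Rice formula and its $2\times2$ matrix representation in Sect. 3 of Ref. [11]. We extend it to complex energies.

Set $d_0=r$, $D=\operatorname{diag}(d_0,\dots,d_n)$, $P=1-\phi\phi^\dagger$ and $f=\phi-|0\rangle/\phi_0$. Then $f\perp\phi$, $|f|^2=T/x_0$ and $P|0\rangle=-\phi_0f$. The definitions (3) are equivalent to

$$M\phi=0,\qquad M=D+U+i\varepsilon\big(1-|0\rangle\langle0|/x_0\big), \tag{7}$$

that is, to $U\phi=-D\phi-i\varepsilon f$.

Three Jacobians enter the density of $(r,x)$.

- At fixed $K$, the inverse of the map $(U_{00},u)\mapsto(r,\chi)$ has Jacobian $|\det(K+i\varepsilon)|^2$.
- At fixed $K$ and $\phi$, the affine map $(U_{00},u)\mapsto U\phi\in\mathbb R\phi\oplus\phi^\perp$ has Jacobian $x_0^n$. Indeed, in the coordinates $\operatorname{Re}(U\phi)_0$ and $(U\phi)_{j\ge1}$ it is triangular with determinant $\phi_0^{2n+1}$. The surface measure of the target hyperplane contributes a further factor $1/\phi_0$.
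- Integrating over the phases of $\chi$ turns $d^{2n}\chi$ into $\pi^nx_0^{-n-1}dx_1\cdots dx_n$.

The vector $U\phi$ has density $(4\pi)^{-1/2}(2\pi)^{-n}\exp[-\frac12|w|^2+\frac14(\phi^\dagger w)^2]$ at the point $w$. Since $\phi^\dagger Df$ is real, $|D\phi+i\varepsilon f|^2=\sum_jx_jd_j^2+\varepsilon^2T/x_0$. The density of $(r,x)$ is therefore

$$\frac{e^{-\varepsilon^2T/2x_0}}{2^n\sqrt{4\pi}\,x_0}\;e^{-\frac12\sum_jx_jd_j^2+\frac14(\sum_jx_jd_j)^2}\;\mathbb E\Big[|\det(K+i\varepsilon)|^2\,\Big|\,U\phi=-D\phi-i\varepsilon f\Big]. \tag{8}$$

To remove the conditioning, note that (7) implies $\phi^\dagger M=2i\varepsilon f^\dagger$. For $j,k\ge1$ it follows that

$$(K+i\varepsilon)_{jk}=M_{jk}=\langle j|P(M+2i\varepsilon ff^\dagger)P|k\rangle .$$

The vectors $P|1\rangle,\dots,P|n\rangle$ have Gram determinant $x_0$, and $ff^\dagger=P|0\rangle\langle0|P/x_0$. Thus

$$\det(K+i\varepsilon)=x_0\,{\det}_{\phi^\perp}(D+U+i\Theta),\qquad \Theta=\varepsilon\big(1+|0\rangle\langle0|/x_0\big), \tag{9}$$

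where the determinant is that of the compression to $\phi^\perp$. This expression involves $U$ only through $PUP$, which is independent of $U\phi$.

We now use the standard duality for characteristic polynomials [16]. For any matrices $B_1,B_2$ of the same size as a GUE matrix $U$,

$$\mathbb E\det(B_1+U)\det(B_2+U)=\mathbb E\det\big(B_1\oplus B_2+iQ\otimes1\big),$$

where $Q$ is a $2\times2$ GUE matrix with the same entry variance, here $2$. Both sides equal the Grassmann integral of $\exp[\sum_a\bar\vartheta_aB_a\vartheta_a-\sum_{ab}(\bar\vartheta_a\vartheta_b)(\bar\vartheta_b\vartheta_a)]$.

Write $Q=s'+\boldsymbol\xi\cdot\boldsymbol\tau$, where $\boldsymbol\tau$ denotes the Pauli matrices and $s',\xi_1,\xi_2,\xi_3$ are independent standard normal variables. Let $\hat{\mathbf z}$ be the third unit vector, and define

$$\mathbf y_j=\mathbf y=\boldsymbol\xi+\varepsilon\hat{\mathbf z}\quad(j\ge1),\qquad \mathbf y_0=\mathbf y+\frac{\varepsilon}{x_0}\hat{\mathbf z},\qquad v_j=|\mathbf y_j|^2,\quad v=|\mathbf y|^2. \tag{10}$$

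Take for $B_1,B_2$ the compressions of $D\pm i\Theta$. The dual matrix is then the compression to $\phi^\perp\otimes\mathbb C^2$ of the block-diagonal matrix with blocks $q_j=d_j+is'+i\mathbf y_j\cdot\boldsymbol\tau$. By Jacobi's identity for complementary minors, its determinant is $\prod_j\det q_j\,\det(\sum_jx_jq_j^{-1})$. This equals $Z(d+is')$, where every $d_j$ is shifted by $is'$ and

$$Z(d)=\sum_jx_j^2\prod_{k\ne j}(d_k^2+v_k)+\sum_{j\ne l}x_jx_l\,(d_jd_l+\mathbf y_j\cdot\mathbf y_l)\prod_{k\ne j,l}(d_k^2+v_k). \tag{11}$$

Finally, let $s$ be one more standard normal variable. Because $\sum_jx_j=1$, the second exponential in (8) equals $\sqrt2\,\mathbb E_s\exp[-\frac12\sum_jx_j(d_j-s)^2]$. We have proved the following.

**Result 1.** *For all $N$, $t>0$, $\eta\ge0$ and $a_1,\dots,a_n$, the density of $(r,x_1,\dots,x_n)$ on $\mathbb R\times\{x_j>0,\ T<1\}$ is*

$$\frac{x_0\,e^{-\varepsilon^2T/2x_0}}{2^n\sqrt{2\pi}}\;\mathbb E_{s,s',\boldsymbol\xi}\Big[e^{-\frac12\sum_{j=0}^nx_j(d_j-s)^2}\,Z(d+is')\Big],\qquad d_0=r. \tag{12}$$

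*Together with (4), this gives the exact law of the local resolvent.*

## Disorder average and critical limit

Take continuous functions $\theta$ and $g\ge0$ with compact supports in $(0,1]$ and $(0,\infty)$ respectively. We compute

$$\mathcal I_N=\mathbb E\big[\theta(x_0)\,e^{-\sum_{j\ge1}g(x_j)}\big].$$

At fixed $s,s',\boldsymbol\xi$, each term of (12) factorises over the sites. Put $\zeta=s+is'$ and

$$h_k(x)=\frac\sigma2\int p(\lambda+\sigma s+\sigma b)\,b^ke^{-xb^2/2}\,db,\qquad k=0,1,2 .$$

Note that $\int_0^\infty h_2=1$. The average over $a_j$ produces one of four complex measures on $(0,\infty)$, with densities

$$\alpha=e^{-g}\big[h_2+2\zeta h_1+(\zeta^2+v)h_0\big],$$

$$\beta_0=ne^{-g}xh_0,\qquad\beta_1=ne^{-g}x(h_1+\zeta h_0),\qquad\beta_2=ne^{-g}x^2h_0 .$$

The integral over $r$ is Gaussian. It replaces $d_0+is'$ by $\zeta$ and $(d_0+is')^2$ by $\zeta^2+1/x_0$, and gives a factor $\sqrt{2\pi/x_0}$. All these integrals converge absolutely. With $*$ denoting convolution and $x_0=1-T$, we obtain

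$$\mathcal I_N=\mathbb E_{\zeta,\boldsymbol\xi}\int_0^1\theta(x_0)\,x_0^{-1/2}e^{-\varepsilon^2T/2x_0}\,\Lambda_N(dT), \tag{13}$$

$$\begin{aligned}\Lambda_N={}&x_0^3\,\alpha^{*n}+2x_0^2\big[\zeta\beta_1+(\mathbf y\cdot\mathbf y_0)\beta_0\big]*\alpha^{*(n-1)}\\&+\big[1+x_0(\zeta^2+v_0)\big]\Big[\beta_2*\alpha^{*(n-1)}+\tfrac{n-1}{n}(\beta_1*\beta_1+v\,\beta_0*\beta_0)*\alpha^{*(n-2)}\Big].\end{aligned}\tag{14}$$

These formulas are still exact for every $\gamma$ and $\eta$.

From now on $\gamma=2$, $p(\lambda)>0$, and $\eta/\sigma$ converges to a limit in $[0,\infty)$, again written $\varepsilon$. Define

$$c=\pi\mu\,p(\lambda),\qquad \nu(x)=\frac{c}{2\sqrt\pi}\,x^{-3/2}.$$

Let $X_1>X_2>\cdots$ be the points of a Poisson process of intensity $\nu$, and write $\mathbf E$ for its expectation. The sum of the points, also denoted by $T$, satisfies $\mathbf Ee^{-\omega T}=e^{-c\sqrt\omega}$. We pass to the limit in (13) in four steps.

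*(i) Single-site limits.* We have $n\sigma\to\mu/\sqrt2$, and $p$ is bounded and continuous. So for fixed $s$ and $x$,

$$nh_0\to x\nu,\qquad nh_1\to0,\qquad nh_2\to\nu .$$

Also $n|h_k|\le Cx^{-(k+1)/2}$, uniformly in $s$. With $\nu_g=e^{-g}\nu$, the measures $\beta_0,\beta_1,\beta_2$ therefore converge in total variation on $(0,1]$ to $x^2\nu_g$, $\zeta x^2\nu_g$ and $x^3\nu_g$.

The function $h_1$ needs more care near $x=0$. Put $\Delta_s(w)=p(\lambda+\sigma s+w)-p(\lambda+\sigma s-w)$. Hölder continuity and integrability of $p$ give, uniformly in $s$,

$$n\int_0^\infty|h_1|\,dx\le n\sigma\int_0^\infty\frac{|\Delta_s(w)|}{w}\,dw\le C .$$

For fixed $s$ and $\omega>0$ they also give

$$n\int_0^\infty e^{-\omega x}h_1\,dx=n\sigma\int_0^\infty\frac{w\,\Delta_s(w)}{w^2+2\omega\sigma^2}\,dw\to\mathcal H:=\frac\mu{\sqrt2}\int_0^\infty\frac{\Delta_0(w)}{w}\,dw .$$

Inserting $e^{-g}$ does not change this limit, because $g$ has compact support in $(0,\infty)$.

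*(ii) A uniform bound.* The estimates above imply, for $\omega\ge1$ and $k\le n$,

$$\int e^{-\omega T}\,|\alpha^{*k}|(dT)\le\exp\Big[C|\zeta|+C\,\frac{|\zeta|^2+v}{\sqrt\omega}\Big], \tag{15}$$

with $C$ independent of $\omega$ and $N$. Only $T\le1$ matters in (13), where removing the factor $e^{-\omega T}$ costs at most $e^\omega$. The remaining factors in (14) grow polynomially in $(\zeta,\boldsymbol\xi)$. If $\omega$ is fixed and large enough, (15) is integrable against the Gaussian law of $(\zeta,\boldsymbol\xi)$. We may thus take the limit inside $\mathbb E_{\zeta,\boldsymbol\xi}$.

*(iii) The convolution powers.* By (i) and $\int h_2=1$,

$$\Big(\int e^{-\omega x}\alpha(dx)\Big)^n\to\exp\Big\{2\mathcal H\zeta-\int\Big[1-e^{-\omega x-g}\big(1+(\zeta^2+v)x\big)\Big]\nu\,dx\Big\}.$$

The right-hand side is the Laplace transform of

$$\Pi_\zeta(dT)=e^{2\mathcal H\zeta}\;\mathbf E\Big[\prod_j\big(1+(\zeta^2+v)X_j\big)e^{-g(X_j)};\ T\in dT\Big].$$

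By (15) and the Stone–Weierstrass theorem, $\alpha^{*n}$, $\alpha^{*(n-1)}$ and $\alpha^{*(n-2)}$ all converge to $\Pi_\zeta$ against continuous functions of compact support. This suffices for (13), since $\theta(1-T)$ vanishes near $T=1$.

*(iv) Elimination of $\zeta$.* In the limit, the inner integral in (13) depends on $s$ and $s'$ only through $\zeta$, and it is an entire function of $\zeta$. The law of $\zeta$ is rotation invariant. By the mean value property, averaging over $\zeta$ amounts to setting $\zeta=0$. In particular, $\mathcal H$ drops out. We are left with

$$\Lambda=x_0^3\,\Pi_0+2x_0^2(\mathbf y\cdot\mathbf y_0)\,(x^2\nu_g)*\Pi_0+(1+x_0v_0)\big[x^3\nu_g+v\,(x^2\nu_g)^{*2}\big]*\Pi_0 . \tag{16}$$

By the Mecke formula [17], each convolution with $x^k\nu_g$ selects one Poisson point and gives it the weight $X_j^k$ in place of $1+vX_j$. Writing $x_j=X_j$ for $j\ge1$, the total weight in (16), apart from $e^{-\sum g}$, is

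$$\sum_jx_j^3\prod_{k\ne j}(1+x_kv_k)+\sum_{j\ne l}x_j^2x_l^2\,\mathbf y_j\cdot\mathbf y_l\prod_{k\ne j,l}(1+x_kv_k).$$

Completing the square shows that this is positive. Its average over $\boldsymbol\xi$ is

$$W_\varepsilon(x)=\mathbb E_{\boldsymbol\xi}\Bigg\{\prod_{j\ge0}(1+x_jv_j)\Bigg[\sum_{j\ge0}\frac{x_j^3}{(1+x_jv_j)^2}+\bigg|\sum_{j\ge0}\frac{x_j^2\,\mathbf y_j}{1+x_jv_j}\bigg|^2\Bigg]\Bigg\}. \tag{17}$$

We have identified $\lim\mathcal I_N$ for all $\theta$ and $g$. By (6), no probability escapes to $x_0=0$, so the limiting measure has total mass one. Hence $x_0$ and the point process of the other intensities converge jointly, and the ranked intensities converge coordinatewise. They sum to one both before and after the limit, so Scheffé's lemma gives convergence in $\ell^1$.

**Result 2.** *Let $\gamma=2$, $p(\lambda)>0$ and $\eta/\sigma\to\varepsilon\in[0,\infty)$. Rank $x_1,x_2,\dots$ in decreasing order. Then $(x_0,x_1,\dots)$ converges in distribution in $\ell^1$. The limit is the law of $x=(1-T,X_1,X_2,\dots)$ under the Poisson measure reweighted by*

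$$\mathbf 1_{T<1}\,(1-T)^{-1/2}\,e^{-\varepsilon^2T/2(1-T)}\,W_\varepsilon(x). \tag{18}$$

*It depends on $p$, $\mu$ and $\lambda$ only through $c$.*

## Local resolvent statistics at the transition

By (4), the effective level width is $\eta/x_0$, so we need the marginal law of $x_0$. Let $J_k(T)$ be the inverse Laplace transform of $\omega^{-k/2}e^{-c\sqrt\omega}$. Explicitly,

$$J_0=\frac{c\,e^{-c^2/4T}}{2\sqrt\pi\,T^{3/2}},\qquad J_1=\frac{e^{-c^2/4T}}{\sqrt{\pi T}},\qquad J_k=\int_0^\infty\frac{\kappa^{k-2}\,e^{-(c+\kappa)^2/4T}}{\Gamma(k-1)\sqrt{\pi T}}\,d\kappa\quad(k>1). \tag{19}$$

Set $g=0$ in (16). The Laplace transforms of $\Pi_0$, $x^2\nu$ and $x^3\nu$ are then

$$e^{-c\sqrt\omega+cv/(2\sqrt\omega)},\qquad \tfrac c4\,\omega^{-3/2},\qquad\tfrac{3c}8\,\omega^{-5/2}.$$

We expand the first in powers of $v$ and average over $\boldsymbol\xi$. The moments of the non-central chi-square variable $v$ are Laguerre polynomials, and the mixed moments follow by Gaussian integration by parts:

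$$M_m=\mathbb E\,v^m=2^mm!\,L_m^{(1/2)}(-\varepsilon^2/2),\qquad R_m=\mathbb E[\varepsilon y_3v^m]=M_{m+1}-(2m+3)M_m .$$

Put $C_m=(1+\varepsilon^2/x)M_m+xM_{m+1}+2R_m$. The limiting density of $x_0$ on $(0,1)$ is

$$\begin{aligned}f_{c,\varepsilon}(x)=\frac{e^{-\varepsilon^2(1-x)/2x}}{\sqrt x}\sum_{m\ge0}\frac{(c/2)^m}{m!}\Big[&x^3M_mJ_m+\frac c2\big(x^2M_{m+1}+xR_m\big)J_{m+3}\\&+\frac{3c}8C_mJ_{m+5}+\frac{c^2}{16}C_{m+1}J_{m+6}\Big],\end{aligned}\tag{20}$$

where every $J_k$ is evaluated at $T=1-x$. The series converges absolutely, because $J_k(T)\le1/\Gamma(k/2)$ for $k\ge2$ and $T\le1$, while $M_m/m!$ grows only exponentially.

The typical values of $G_{00}$ now follow from (4), (6) and the independence of $a_0$ from $(r,x)$.

For the rare large values, condition on $(r,x_0)$ and put $\eta_N=N\eta/x_0$. The variable $b=N(\lambda-a_0+\sigma r)$ has density $N^{-1}p(\lambda+\sigma r-b/N)$, and

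$$N^{-1}\operatorname{Im}G_{00}=\frac{\eta_N}{b^2+\eta_N^2}\le\frac1{2|b|}.$$

A test function of $N^{-1}\operatorname{Im}G_{00}$ with compact support in $(0,\infty)$ therefore involves only bounded $b$. By (6), we can replace $p(\lambda+\sigma r-b/N)$ by $p(\lambda)$ and then change variables from $b$ to $\eta_N/(b^2+\eta_N^2)$.

**Result 3.** *Let $\gamma=2$, $p(\lambda)>0$ and $N\eta\to\hat\eta\in(0,\infty)$, so that $\varepsilon=\sqrt2\,\hat\eta/\mu$. Let $\eta_*=\hat\eta/x$, where $x$ has density (20), and let $a$ be independent of $x$ with density $p$. Then*

$$\big(\operatorname{Re}G_{00},\,N\operatorname{Im}G_{00}\big)\Rightarrow\Big(\frac1{\lambda-a},\ \frac{\eta_*}{(\lambda-a)^2}\Big).$$

*Moreover, $N$ times the law of $w=N^{-1}\operatorname{Im}G_{00}$ converges vaguely on $(0,\infty)$ to the measure with density*

$$p(\lambda)\,\mathbb E\bigg[\frac{\sqrt{\eta_*}\;\mathbf 1_{\eta_*w<1}}{w^{3/2}\sqrt{1-\eta_*w}}\bigg]. \tag{21}$$

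The expression inside the average is the tail found in Ref. [4]. At the transition, its fixed width is replaced by the random width $\eta_*$.

## From the resolvent to the critical eigenvectors

At $\varepsilon=0$ all the $\mathbf y_j$ equal $\boldsymbol\xi$, and (17) simplifies. Let

$$\mathcal P(v)=\prod_{j\ge0}(1+x_jv)=\sum_me_m(x)v^m,$$

so that $e_m$ is the $m$-th elementary symmetric function and $e_0=e_1=1$. With $\mathcal L=\mathcal P'/\mathcal P$,

$$\sum_j\frac{x_j^2}{1+x_jv}=\frac{1-\mathcal L}v,\qquad\sum_j\frac{x_j^3}{(1+x_jv)^2}=\frac{1-\mathcal L}{v^2}+\frac{\mathcal L'}{v}.$$

The integrand of (17) is therefore

$$\frac{\mathcal P-\mathcal P'}{v^2}+\frac{\mathcal P''-2\mathcal P'+\mathcal P}{v}.$$

The term in $v^{-2}$ cancels because $e_0=e_1$. We can integrate the rest term by term, since $\mathcal P$ is entire and $\mathcal P(v)\le C_\delta(x) e^{\delta v}$ for every $\delta>0$. Here $\mathbb E\,v^k=(2k+1)!!$ for $k\ge-1$.

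The coefficients of $e_0$ and $e_1$ come out as $1$ and $0$. For $m\ge2$, the coefficient of $e_m$ is

$$(1-2m)(2m-3)!!+m(m-2)(2m-5)!!+(2m-1)!!,$$

and the first and last terms cancel. Hence

$$W_0=\sum_{m\ge0}w_me_m=1+\sum_{m\ge3}m(m-2)(2m-5)!!\,e_m=1+3e_3+24e_4+225e_5+\cdots \tag{22}$$

Let $\mathrm{PK}_c$ be the law of $(X_1,X_2,\dots)$ conditioned on $T=1$. This is a Poisson–Kingman distribution. It is also the law of the ranked excursion lengths of a standard Brownian bridge whose local time at zero equals $c/\sqrt2$ [18].

Under $\mathrm{PK}_c$, pick one point with probability equal to its size. By the Mecke formula it has density

$$\frac{x\,\nu(x)J_0(1-x)}{J_0(1)}=e^{c^2/4}x^{-1/2}J_0(1-x),$$

and the other points form the Poisson process conditioned to have sum $1-x$. Compare this with (18) at $\varepsilon=0$, where $W_0$ is symmetric in all its arguments. The ranked version of (18) is $e^{-c^2/4}W_0\,\mathrm{PK}_c$.

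Define the law of an eigenvector at energy $\lambda$ by dividing (5) by its value at $F=1$. By (6), the weight $p(\lambda+\sigma r)$ is bounded and tends to $p(\lambda)$ in probability. Result 2 then gives our last statement.

**Result 4.** *Let $\gamma=2$ and $p(\lambda)>0$. The ranked intensities of an eigenvector at energy $\lambda$ converge in distribution in $\ell^1$ to the law*

$$e^{-c^2/4}\Big[1+\sum_{m\ge3}m(m-2)(2m-5)!!\,e_m(x)\Big]\,\mathrm{PK}_c(dx),\qquad c=\pi\mu\,p(\lambda). \tag{23}$$

All correlation functions of the intensities follow. The Mecke formula gives

$$\mathbf E[e_m(X);\,T\in dT]=\frac{(c/2)^m}{m!}J_m(T)\,dT .$$

The mean density of $k$ distinct sites with intensities $x_1,\dots,x_k$, where $\sum_ix_i<1$, is therefore

$$\rho_k=\frac{2\sqrt\pi}{c}\prod_{i=1}^k\nu(x_i)\sum_{l=0}^k\sum_{m\ge0}w_{l+m}\,e_l(x_1,\dots,x_k)\,\frac{(c/2)^m}{m!}\,J_m\Big(1-\sum_ix_i\Big). \tag{24}$$

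For $k=1$ the series can be summed. Insert (19) and use the modified Bessel function $I_1$ in the form

$$\mathcal B(w):=e^wI_1(w)=\sum_{j\ge0}\frac{(2j+1)!!}{j!\,(j+2)!}\,w^{j+1}.$$

With $T=1-x$, this gives

$$\rho_1(x)=x^{-3/2}\bigg\{J_0(T)+\frac{c^2}{4\sqrt{\pi T}}\int_0^\infty e^{-(c+\kappa)^2/4T}\Big[\mathcal B+x\,(w\mathcal B''+3\mathcal B')\Big]_{w=c\kappa/2}d\kappa\bigg\}. \tag{25}$$

This is the critical counterpart of the Porter–Thomas law.

Equation (25) also provides an independent check of the derivation. At $x=0$ the expression in braces equals $\frac{c}{2\sqrt\pi}$ times the total mass of (23). The identity $\int_0^\infty I_1(b\kappa)e^{-\kappa^2/4}d\kappa=(e^{b^2}-1)/b$, with $b=c/2$, shows that this mass is exactly one.

We note three consequences.

- At most one site has intensity above $1/2$. On $(1/2,1)$, eq. (25) is thus the exact density of the largest intensity. In the non-ergodic phase, by contrast, the largest intensity tends to zero with Gumbel fluctuations [11].
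- The law of large numbers for the Poisson process gives $k^2x_k\to c^2/\pi$ almost surely for the $k$-th largest intensity. In the limit, a single eigenvector therefore determines $c$, and $Y_q=\sum_jx_j^q$ is finite exactly when $q>1/2$.
- For $q\ge1$, $Y_q$ is bounded and continuous on the unit simplex of $\ell^1$. Its distribution and all its moments converge as $N\to\infty$.

Integrating (24) with $k=1$ against $x^q$, the limiting mean is

$$\mathbb E\,Y_q=\sum_{m\ge0}\frac{(c/2)^m}{m!}\Big[w_m\Gamma(q-\tfrac12)J_{m+2q-1}(1)+w_{m+1}\Gamma(q+\tfrac12)J_{m+2q+1}(1)\Big]. \tag{26}$$

For instance, $\mathbb E\,Y_2=1-\frac{\sqrt\pi}2c+\frac25c^2+O(c^3)$.

## Conclusion

We obtained the exact law of a resolvent column of the unitary GRP model at any size and broadening, and evaluated its limit at the localisation transition. The link between resolvent and eigenvectors proposed in Ref. [4] becomes an identity there: the level width is $\eta/x_0$, and at $\eta=0$ the variable $x_0$ is a size-biased intensity of an eigenvector. The critical eigenvector law (23) has one parameter and is explicit at every coupling.

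The limit laws are averaged over the diagonal disorder and concern the unitary class only. In the orthogonal class the Jacobian at $\eta=0$ is the absolute value of a determinant, and the duality used here does not apply. We have also not carried out the asymptotics of (13) for $1<\gamma<2$ and $\eta\sim1/N$, where bulk universality suggests that the width follows the GUE law of Ref. [19].

## References

[1] D. Basko, I. Aleiner and B. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] N. Rosenzweig and C. E. Porter, Phys. Rev. **120**, 1698 (1960).

[3] V. E. Kravtsov, I. M. Khaymovich, E. Cuevas and M. Amini, New J. Phys. **17**, 122002 (2015).

[4] D. Facoetti, P. Vivo and G. Biroli, EPL **115**, 47003 (2016); arXiv:1607.05942.

[5] K. Truong and A. Ossipov, EPL **116**, 37002 (2016).

[6] C. Monthus, J. Phys. A **50**, 295101 (2017).

[7] E. Bogomolny and M. Sieber, Phys. Rev. E **98**, 032139 (2018).

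[8] P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019).

[9] L. Benigni, Ann. Inst. H. Poincaré Probab. Statist. **56**, 2822 (2020).

[10] G. Cipolloni, L. Erdős and J. Henheik, arXiv:2607.02446.

[11] Y. V. Fyodorov, M. Shcherbina and T. Shcherbina, arXiv:2611.12858.

[12] H. Kunz and B. Shapiro, Phys. Rev. E **58**, 400 (1998).

[13] M. A. Skvortsov, M. Amini and V. E. Kravtsov, arXiv:2205.10297.

[14] O. Yevtushenko and A. Ossipov, arXiv:cond-mat/0701444.

[15] F. Wegner, Z. Phys. B **44**, 9 (1981); B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[16] E. Brézin and S. Hikami, Commun. Math. Phys. **214**, 111 (2000).

[17] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 4.

[18] J. Pitman, *Poisson–Kingman partitions*, arXiv:math/0210396, Sect. 8.

[19] K. B. Efetov and V. N. Prigodin, Phys. Rev. Lett. **70**, 1315 (1993).
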